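# A short completeness proof for the logic of temporal conditionals, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ju, Grilletti and Goranko introduced the logic LTC of temporal conditionals and stated a completeness theorem for it. We show that the theorem is false as printed, and that it becomes true when the axiom $AXX\varphi\to AXAX\varphi$ is changed to $AX\varphi\to AXA\varphi$. We give a short direct proof of the corrected theorem, which yields strong completeness and needs no reduction to another modal logic. We also show that LTC satisfiability is PSPACE-complete, answering a question of those authors.

## 1. Introduction

**Previous results.** LTC [4] extends the next-time fragment of CTL* by updates $[\alpha]$, which discard the futures that falsify $\alpha$. The main theorem of [4, §6] says that a Hilbert system $\mathsf{AxSys}_{\mathsf{LTC}}$ is sound and complete. That paper also eliminates updates, translates state formulas into the modal logic KD, and gives an EXPSPACE bound for satisfiability. It leaves the exact complexity open. I know of no other completeness proof for LTC and no better bound. The related later logic of Ju [3] has a different semantics.

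**What is new.** Write $\mathsf P$ for the published system. It contains the scheme

$$AXX\varphi\to AXAX\varphi. \tag{AXX}$$

Let $\mathsf C$ be the system obtained by replacing this scheme with

$$AX\varphi\to AXA\varphi, \tag{AX}$$

of which it is a special case. The language, the semantics, and all other axioms and rules are unchanged.

**Theorem 1.** *$\mathsf C$ is sound and strongly complete: for every set $\Sigma\cup\{\varphi\}$ of formulas, $\Sigma\models\varphi$ iff $\Sigma\vdash_{\mathsf C}\varphi$.*

The statement printed in [4] cannot be proved, so a correction is unavoidable.

**Theorem 2.** *$\mathsf P$ is incomplete. It does not prove the valid formula*
$$AX(Xq\vee AX\neg q)\to XA(Xq\vee AX\neg q).$$

The correction is the weakest possible, since (AX) is valid and every complete system must prove it.

**Theorem 3.** *LTC satisfiability is PSPACE-complete.*

Section 3 contains the whole proof of Theorem 1. It uses only elementary normal modal reasoning and Lindenbaum's lemma. It compares with the argument of [4] as follows.

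| Step | In [4] | Here |
|---|---|---|
| Meaning of an update | A long simultaneous induction | One paragraph |
| Removing updates | Two translations and three nested inductions, with the formal derivations omitted | One auxiliary lemma and one structural induction, inside the calculus |
| Building a model | Two more translations through normal forms, two auxiliary calculi, and completeness of KD | One derived implication and a canonical tree |

Sections 4 and 5 prove Theorems 2 and 3 and recover the translation into KD. They are not needed for Theorem 1.

**Credit.** The consequence $AX\varphi\to XA\varphi$ of (AX) is a standard axiom of CTL* [8]. It is also the axiom for synchronous perfect recall [2], where histories of local information are the usual material for models. Reduction axioms go back to Plaza [7]. Wang and Cao [9] studied the role of the composition axiom and used nonstandard semantics to prove incompleteness. The formulas $\alpha_v$ in Lemma 3 are progressions in the sense of [1]. Lemma 1 and the statement of Lemma 3 are essentially from [4], and are proved afresh here. Theorem 3 combines ideas of Ladner [5] and Lutz [6].

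## 2. The logic

### Syntax

Formulas are given by

$$\varphi::=p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid X\varphi\mid A\varphi\mid[\alpha]\varphi,$$

where the antecedent $\alpha$ is a formula without $A$. The other Boolean connectives are abbreviations, and $E=\neg A\neg$.

A formula is *static* if it has no updates. It is *linear* if it is static and $A$-free, and *propositional* if it is linear and $X$-free. *State formulas* are generated from atoms, $\top$ and all formulas $A\varphi$ by $\neg$, $\wedge$ and updates with propositional antecedents. A *clause* is a formula $\eta\vee X\beta$ with $\eta$ propositional and $\beta$ linear.

### Semantics

A *model* $M$ is a rooted tree in which every node has a successor, together with a valuation of the atoms. A *timeline* is an infinite path $\pi(0),\pi(1),\dots$ from the root. The Boolean clauses are as usual, and:

- $M,\pi,i\models p$ iff $p$ holds at $\pi(i)$.
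- $M,\pi,i\models X\varphi$ iff $M,\pi,i+1\models\varphi$.
- $M,\pi,i\models A\varphi$ iff $M,\rho,i\models\varphi$ for all timelines $\rho$ through $\pi(i)$.
- $M,\pi,i\models[\alpha]\varphi$ iff $\pi$ does not survive in $M^\alpha_{\pi(i)}$, or $M^\alpha_{\pi(i)},\pi,i\models\varphi$.

Here $M^\alpha_{\pi(i)}$ is obtained by deleting each proper descendant of $\pi(i)$ that lies on no timeline $\rho$ with $M,\rho,i\models\alpha$. A timeline *survives* if none of its nodes is deleted. If $\pi$ survives, then $M^\alpha_{\pi(i)}$ is again a model; this is the case called "well-defined" in [4].

By an immediate induction, truth at $(M,\pi,i)$ depends only on the subtree at $\pi(i)$ and the part of $\pi$ in it. That subtree is determined by the timelines through $\pi(i)$.

We write $\Sigma\models\varphi$ if every triple $(M,\pi,i)$ satisfying $\Sigma$ satisfies $\varphi$.

### The two systems

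Both systems have the following axioms:

- all instances of propositional tautologies;
- $X(\varphi\to\psi)\to(X\varphi\to X\psi)$, $\ \neg X\bot$, and $\neg X\varphi\to X\neg\varphi$;
- the S5 axioms for $A$;
- (St) $\sigma\to A\sigma$, for state formulas $\sigma$;
- (Comp) $[\alpha\wedge\beta]\varphi\leftrightarrow[\alpha][\beta]\varphi$;
- for each clause $\gamma=\eta\vee X\beta$, the reduction axioms

$$
\begin{array}{ll}
(R_p)&[\gamma]p\leftrightarrow(\gamma\to p)\\
(R_\top)&[\gamma]\top\leftrightarrow\top\\
(R_\neg)&[\gamma]\neg\varphi\leftrightarrow(\gamma\to\neg[\gamma]\varphi)\\
(R_\wedge)&[\gamma](\varphi\wedge\psi)\leftrightarrow([\gamma]\varphi\wedge[\gamma]\psi)\\
(R_X)&[\gamma]X\varphi\leftrightarrow\big((\eta\to X\varphi)\wedge(\neg\eta\to X[\beta]\varphi)\big)\\
(R_A)&[\gamma]A\varphi\leftrightarrow(\gamma\to A[\gamma]\varphi).
\end{array}
$$

The rules are modus ponens, necessitation for $X$, $A$ and each $[\alpha]$, and

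- (Equiv) from $\alpha\leftrightarrow\beta$ infer $[\alpha]\varphi\leftrightarrow[\beta]\varphi$.

The system $\mathsf P$ adds (AXX), and $\mathsf C$ adds (AX).

Below, $\vdash$ refers to $\mathsf C$. We write $\Sigma\vdash\varphi$ if a finite conjunction of members of $\Sigma$ provably implies $\varphi$. We also write

$$\varphi\equiv\psi\ \text{ for }\ \vdash\varphi\leftrightarrow\psi,\qquad\quad \varphi\equiv_v\psi\ \text{ for }\ \vdash v\to(\varphi\leftrightarrow\psi).$$

The operator $X$ provably commutes with all Boolean connectives. Provable equivalents may be exchanged under $\neg$, $\wedge$, $X$ and $A$. Replacement in the scope of an update is not a primitive rule, and we do not assume it.

## 3. Proof of Theorem 1

### 3.1 Soundness

For $A$-free $\alpha$, let $\alpha^\circ$ be the linear formula obtained by reading every $[\beta]\psi$ in $\alpha$ as $\beta\to\psi$.

**Lemma 1.** *Let $\alpha$ be $A$-free.*

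*(a) The formulas $\alpha$ and $\alpha^\circ$ have the same truth value at every $(M,\pi,i)$. In particular, this value depends only on the valuation along $\pi$.*

*(b) The timeline $\pi$ survives in $M^\alpha_{\pi(i)}$ iff $M,\pi,i\models\alpha$.*

*Proof.* For each $\alpha$, (a) implies (b). Indeed, if $\alpha$ holds at $(\pi,i)$, no node of $\pi$ is deleted. If it fails, take $n$ greater than the number of $X$'s in $\alpha$. By (a), $\alpha$ fails at time $i$ on every timeline through $\pi(i+n)$, so that node is deleted. Now prove (a) by induction. The only nontrivial case is $[\beta]\psi$. By (b) for $\beta$, it holds iff $\beta$ fails or $\psi$ holds after the update. By (a) for $\beta$ and $\psi$, this says $\beta^\circ\to\psi^\circ$. ∎

Thus an update keeps exactly those timelines through the current node that satisfy its antecedent, and it changes the truth value of no antecedent. This gives (Equiv), necessitation for updates, and all reduction axioms other than $(R_X)$ directly. It also gives (Comp), since restricting to $\alpha$ and then to $\beta$ is restricting to $\alpha\wedge\beta$.

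For $(R_X)$, if $\eta$ is true then nothing is deleted and both sides say $X\varphi$. If $\eta$ is false, both sides are true unless $\beta$ holds at $(\pi,i+1)$. In that case both evaluate $\varphi$ there, after restricting the timelines through $\pi(i+1)$ to those satisfying $\beta$ at $i+1$.

For propositional $\eta$, the formula $[\eta]\sigma$ means $\eta\to\sigma$. Hence the truth of a state formula depends only on the node, which gives (St). Axiom (AX) holds because a timeline through a successor of a node passes through that node. The remaining axioms and rules are plainly sound.

### 3.2 Removing updates

The idea is to fix the present values of the atoms. An antecedent then has only one relevant clause, and the next lemma discards the others.

**Lemma 2.** *Let $\gamma=\eta\vee X\beta$ be a clause, let $v$ be propositional with $\vdash v\to\eta$, and let $\delta$ be static. If $\varphi\equiv_v\delta$, then $[\gamma]\varphi\equiv_v\delta$.*

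*Proof.* Since $\vdash v\to\gamma$, the axioms $(R_\neg)$ and $(R_\wedge)$ say that $[\gamma]$ commutes with Boolean connectives up to $\equiv_v$.

By induction, $[\gamma]\psi\equiv_v\psi$ for every static $\psi$. The cases $p$, $\top$ and $X\chi$ follow from their reduction axioms, and the Boolean cases were just noted. Finally,
$$[\gamma]A\chi\equiv_v A[\gamma]\chi\equiv_v A\chi$$
by $(R_A)$, the induction hypothesis and $\vdash v\to Av$.

Now apply $[\gamma]$-necessitation to $v\to(\varphi\leftrightarrow\delta)$ and distribute $[\gamma]$. This gives
$$\vdash v\to\big([\gamma]v\to([\gamma]\varphi\leftrightarrow[\gamma]\delta)\big).$$
Since $[\gamma]v\equiv_v v$ and $[\gamma]\delta\equiv_v\delta$, the claim follows. ∎

Call $\varphi$ *reducible* if $\varphi\equiv\delta$ for some static $\delta$, with $\delta$ linear whenever $\varphi$ is $A$-free. Reducible formulas are closed under $\neg$, $\wedge$, $X$ and $A$.

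**Lemma 3.** *Every formula is reducible.*

*Proof.* We show by induction on $\chi$ that $\chi$ is reducible, and that so is $[\alpha]\chi$ for every linear $\alpha$. No step below introduces $A$ into an $A$-free formula.

Suppose $\chi=[\beta]\psi$. By induction, $\beta\equiv\beta'$ for some linear $\beta'$. By (Equiv) and (Comp),
$$\chi\equiv[\beta']\psi\qquad\text{and}\qquad[\alpha]\chi\equiv[\alpha\wedge\beta']\psi.$$
The hypothesis for $\psi$ applies to both.

In every other case, $\chi$ is reducible by closure. So is $[\gamma]\chi$ for each clause $\gamma$, because the induction hypothesis covers the constituents on the right side of the relevant reduction axiom.

It remains to treat an arbitrary linear $\alpha$. Let $v$ range over the truth assignments to the atoms of $\alpha$, written as conjunctions of literals. Replace the atom occurrences of $\alpha$ that lie outside every $X$ by their values under $v$, and move $X$ outward. This gives a linear $\alpha_v$ with $\alpha\equiv_v X\alpha_v$. Hence
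$$\alpha\equiv\bigwedge_v\gamma_v,\qquad\text{where }\gamma_v=\neg v\vee X\alpha_v.$$

Fix $v$, and let $u_1,\dots,u_k$ be the other assignments. Put $\gamma_v$ last in the conjunction and bracket to the left. Then (Equiv) and (Comp), applied only at the outermost update, give
$$[\alpha]\chi\equiv[\gamma_{u_1}]\cdots[\gamma_{u_k}][\gamma_v]\chi.$$
By the clause case, $[\gamma_v]\chi\equiv\delta_v$ for some static $\delta_v$. Since $\vdash v\to\neg u_j$ for each $j$, applying Lemma 2 $k$ times gives $[\alpha]\chi\equiv_v\delta_v$. Therefore $[\alpha]\chi\equiv\bigvee_v(v\wedge\delta_v)$. ∎

### 3.3 The canonical tree

The next lemma is the only place where the completeness argument uses (AX).

**Lemma 4.** *If $\theta=\bigwedge_{j\le i}X^j\sigma_j$, where the $\sigma_j$ are state formulas, then*
$$\vdash(\theta\wedge X^iE\psi)\to E(\theta\wedge X^i\psi).$$

*Proof.* By (St), $\vdash(\sigma_0\wedge E\chi)\to E(\sigma_0\wedge\chi)$ for all $\chi$. This is the case $i=0$.

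From (AX) and $A\chi\to\chi$ we get $\vdash AX\chi\to XA\chi$, and dually $\vdash XE\chi\to EX\chi$. For $i>0$, write $\theta\equiv\sigma_0\wedge X\theta'$ with $\theta'=\bigwedge_{j<i}X^j\sigma_{j+1}$, and put $\chi=\theta'\wedge X^{i-1}\psi$. By the induction hypothesis, applied under $X$, the premise implies $\sigma_0\wedge XE\chi$. This implies $\sigma_0\wedge EX\chi$, and hence $E(\sigma_0\wedge X\chi)$, as required. ∎

Fix a maximal consistent set (MCS) $\Omega$. For any MCS $\Gamma$, put
$$\Gamma_j=\{\sigma:\sigma\text{ is a state formula and }X^j\sigma\in\Gamma\},\qquad \pi_\Gamma(i)=(\Gamma_0,\dots,\Gamma_i).$$
Each $\Gamma_j$ is closed under conjunction, and contains exactly one of $\sigma,\neg\sigma$ for every state formula $\sigma$. So an inclusion between two such sets is an equality.

Define $M$ as follows. Its nodes are the sequences $\pi_\Gamma(i)$ with $\Gamma_0=\Omega_0$. The successors of a node are the nodes extending it by one entry. An atom holds at a node iff it belongs to the last entry. This is a model, and each $\pi_\Gamma$ with $\Gamma_0=\Omega_0$ is a timeline.

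Every timeline has this form. Indeed, let its successive entries be $s_0,s_1,\dots$. Each finite subset of $\{X^j\sigma:j\ge0,\ \sigma\in s_j\}$ lies in an MCS that defines one of its nodes. So the whole set is consistent, and any MCS $\Gamma$ containing it has $\Gamma_j=s_j$ for all $j$.

**Lemma 5.** *For static $\varphi$ and every MCS $\Gamma$ with $\Gamma_0=\Omega_0$,*
$$M,\pi_\Gamma,i\models\varphi\iff X^i\varphi\in\Gamma.$$

*Proof.* Use induction on $\varphi$, for all $\Gamma$ and $i$. Atoms, Boolean connectives and $X$ are immediate. Let $\varphi=A\psi$.

Suppose $X^iA\psi\in\Gamma$, and let $\pi_\Delta$ pass through $\pi_\Gamma(i)$. Then $A\psi\in\Gamma_i=\Delta_i$, so $X^i\psi\in\Delta$. By induction, $\psi$ holds at $(\pi_\Delta,i)$.

Suppose $X^iA\psi\notin\Gamma$, so that $X^iE\neg\psi\in\Gamma$. The set
$$\{X^j\sigma:j\le i,\ \sigma\in\Gamma_j\}\cup\{X^i\neg\psi\}$$
is consistent. Otherwise $\vdash\neg(\theta\wedge X^i\neg\psi)$ for some $\theta\in\Gamma$ of the form in Lemma 4. Necessitation would then refute $E(\theta\wedge X^i\neg\psi)$, which belongs to $\Gamma$ by that lemma. Extend the set to an MCS $\Delta$. Then $\pi_\Delta(i)=\pi_\Gamma(i)$, and by induction $\psi$ fails at $(\pi_\Delta,i)$. ∎

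If $\Sigma\nvdash\varphi$, choose $\Omega\supseteq\Sigma\cup\{\neg\varphi\}$. By Lemma 5, $(M,\pi_\Omega,0)$ satisfies every static member of $\Omega$. By Lemma 3 and soundness, it satisfies all of $\Omega$. Hence $\Sigma\not\models\varphi$. This proves Theorem 1. ∎

## 4. The published system is incomplete

The gap in [4] is in the translation into KD. That translation must handle $AX(\sigma\vee X\chi)$ for a state formula $\sigma$, but (AXX) covers only the case where $\sigma$ is absent. We show that the other axioms and rules cannot close the gap.

*Proof of Theorem 2.* The formula in the theorem is an instance of $AX\psi\to XA\psi$, so it is valid. We give a nonstandard interpretation that satisfies all theorems of $\mathsf P$ and refutes it.

**The interpretation.** Take four *runs* $1,2,3,4$, with times $0,1,2,\dots$. The atom $q$ holds at time 2 on the odd runs, and no atom holds anywhere else. At each time, partition the runs into *blocks*:

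| Time | Blocks |
|---|---|
| $0$ | $\{1,2\},\ \{3,4\}$ |
| $1$ | $\{1,4\},\ \{2\},\ \{3\}$ |
| $\ge2$ | singletons |

Evaluate formulas at triples $(B,r,i)$, where $B$ is a set of runs and $r\in B$. Atoms and Boolean connectives are read as usual, and $X$ increases $i$. The operator $A$ ranges over the members of $B$ in the block of $r$ at time $i$. Finally, put $B^\alpha_i=\{s\in B:(B,s,i)\models\alpha\}$ and
$$(B,r,i)\models[\alpha]\varphi\iff r\notin B^\alpha_i\ \text{ or }\ (B^\alpha_i,r,i)\models\varphi.$$

Two facts follow at once by induction on formulas.

1. An $A$-free $\alpha$ has the truth value of $\alpha^\circ$. This depends only on $i$ and the parity of $r$.
2. At times $i\ge2$, every formula has the truth value obtained by erasing $A$ and reading updates as implications. This too depends only on $i$ and the parity of $r$.

Call $B$ *admissible* if it is $\{1,2,3,4\}$, $\{1,3\}$ or $\{2,4\}$. By fact 1, a nonempty update of an admissible set is admissible. Call a formula *good* if it holds at every triple with $B$ admissible.

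**The rules preserve goodness.** Necessitation for updates does so because updates preserve admissibility. For (Equiv), goodness of $\alpha\leftrightarrow\beta$ gives $B_i^\alpha=B_i^\beta$ for admissible $B$. The other rules are immediate.

**The axioms of $\mathsf P$ are good.** The tautologies, the axioms for $X$, the S5 axioms, and the reduction axioms other than $(R_X)$ follow directly from the truth conditions. Fact 1 gives $(B^\alpha_i)^\beta_i=B^{\alpha\wedge\beta}_i$, and hence (Comp). Three schemes remain.

*(St).* At times $i\le1$, a propositional formula $\eta$ has the same value on all runs. So $[\eta]\sigma$ means $\eta\to\sigma$, and by induction state formulas are constant on each block within $B$. At later times, blocks are singletons.

*$(R_X)$.* Let $\gamma=\eta\vee X\beta$ and $i\le1$. If $\eta$ is true, then $B^\gamma_i=B$ and both sides say $X\varphi$. If $\eta$ is false, then $B^\gamma_i=B^\beta_{i+1}$ and both sides say $X[\beta]\varphi$. For $i\ge2$, both sides say $(\eta\vee X\beta)\to X\varphi$, by fact 2.

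*(AXX).* Suppose $i\ge1$, or $B$ consists of runs of one parity. Then the inner $A$ of $AXAX\varphi$ ranges over the current run only, and the axiom is trivial. Otherwise $i=0$ and $B=\{1,2,3,4\}$. Each block at time 0 contains both parities. By fact 2, $AXX\varphi$ therefore implies that $\varphi$ holds at time 2 on all four runs. This gives $AXAX\varphi$.

**The refutation.** Every theorem of $\mathsf P$ is thus good. Take $B=\{1,2,3,4\}$ and $\psi=Xq\vee AX\neg q$. At time 1:

- $\psi$ holds on run 1, by its first disjunct;
- $\psi$ holds on run 2, by its second disjunct;
- $\psi$ fails on run 4, which is even and shares a block with run 1.

So at $(B,1,0)$ the formula $AX\psi$ is true and $XA\psi$ is false. ∎

## 5. Expressivity and complexity

### 5.1 The translation into KD

Lemma 3 eliminates updates effectively. The other expressivity result of [4] also holds, with the following repaired proof. A *$\Box$-formula* is built from atoms and $\top$ by Boolean connectives and $\Box=AX$.

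**Proposition.** *Every state formula is provably equivalent to a $\Box$-formula, which can be computed from it.*

*Proof.* Since $\sigma\equiv A\sigma$, by Lemma 3 it suffices to treat $A\varphi$ with $\varphi$ static. Use induction on the $X$-depth of $\varphi$, and secondarily on its length.

The formula $\varphi$ is a Boolean combination of atoms, formulas $A\psi$ and formulas $X\chi$. By induction, replace each such $A\psi$ by a $\Box$-formula. If there is no constituent $X\chi$, then $A\varphi\equiv\varphi$ and we are done. Otherwise $\varphi\equiv\bigwedge_k(\sigma_k\vee X\chi_k)$, where the $\sigma_k$ are $\Box$-formulas and the $\chi_k$ have smaller $X$-depth than $\varphi$. By S5, (St) and (AX),
$$A\varphi\equiv\bigwedge_k(\sigma_k\vee\Box A\chi_k).$$
Apply the induction hypothesis to each $A\chi_k$. ∎

### 5.2 Proof of Theorem 3

**Lower bound.** By unravelling, a $\Box$-formula is LTC-satisfiable iff it is satisfiable in a serial Kripke model, that is, in KD. Ladner [5] proved that every modal logic between K and S4 is PSPACE-hard, and KD is one of them.

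For the upper bound, fix $\varphi$. It suffices to test satisfiability at a root. In what follows, "subformula" means an occurrence in $\varphi$.

**A propositional encoding.** Let $t(\psi)$ be the number of $X$'s that have $\psi$ in their scope, and let $d$ be the largest such number. Introduce:

- a variable $p_t$ of *level* $t$, for each atom $p$ of $\varphi$ and each $t\le d$;
- a variable $a_\psi$ of level $t(\psi)$, for each subformula $A\psi$.

Define propositional formulas $\psi^*$ by letting $*$ commute with $\top,\neg,\wedge$ and setting
$$p^*=p_{t(p)},\qquad (X\psi)^*=\psi^*,\qquad (A\psi)^*=a_\psi,\qquad([\alpha]\psi)^*=\alpha^*\to\psi^*.$$
Let $c_\psi$ be the conjunction of the $\alpha^*$ over all subformulas $[\alpha]\chi$ such that $\psi$ is $\chi$ or lies inside $\chi$. Put $b_\psi=c_\psi\to\psi^*$. All these formulas have polynomial size.

Given a model $M$, attach an assignment $e_\pi$ to each timeline $\pi$. Let $e_\pi(p_t)$ be the value of $p$ at $\pi(t)$, and let

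$$e_\pi\models a_\psi\iff e_\rho\models b_\psi\text{ for every timeline }\rho\text{ through }\pi(t(\psi)). \tag{1}$$

This is a well-founded recursion: antecedents are $A$-free, so $b_\psi$ mentions $a_\chi$ only when $A\chi$ is a subformula of $\psi$. We claim that

$$M,\pi,0\models\varphi\iff e_\pi\models\varphi^*. \tag{2}$$

We prove a more general statement by induction on subformulas $\psi$. Let $t=t(\psi)$, let $N$ be a submodel of $M$ with the same root, and let $\pi$ be a timeline of $N$. Suppose that the timelines of $N$ through $\pi(t)$ are exactly the timelines $\rho$ of $M$ through $\pi(t)$ with $e_\rho\models c_\psi$. Then $N,\pi,t\models\psi$ iff $e_\pi\models\psi^*$.

Atoms and Boolean connectives are immediate. For $X$, the supposition passes from $\pi(t)$ to $\pi(t+1)$. For $A$, apply the induction hypothesis and (1). For $\psi=[\alpha]\chi$, Lemma 1 and the hypothesis for $\alpha$ show that the update keeps exactly the timelines through $\pi(t)$ whose assignments satisfy $c_\psi\wedge\alpha^*$, which is $c_\chi$. If $\pi$ is not kept, both sides are true. Otherwise the hypothesis for $\chi$ applies. This proves (2).

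**A criterion for satisfiability.** Call an assignment $e$ *coherent* if it satisfies every $a_\psi\to b_\psi$. A *demand* of $e$ is a variable $a_\psi$ that is false under $e$. A *witness* for this demand is an assignment that falsifies $b_\psi$ and agrees with $e$ on all levels up to $t(\psi)$. A set of coherent assignments is *closed* if it contains a witness for every demand of each of its members.

We claim that $\varphi$ is satisfiable iff some closed set has a member satisfying $\varphi^*$.

Given a model, the assignments $e_\pi$ form a closed set by (1), since timelines through the same node of depth $t$ agree on all levels up to $t$. With (2), this gives one direction.

Conversely, let $H$ be closed and let $e_0\in H$ satisfy $\varphi^*$. Keep only the members that agree with $e_0$ on level 0. The set remains closed. View each $e\in H$ as the sequence of its restrictions to levels $0,\dots,d$, followed by blanks forever. The nonempty finite prefixes of these sequences form a tree, with exactly one timeline $\pi_e$ for each $e\in H$. For $t\le d$, let $p$ hold at $\pi_e(t)$ iff $e\models p_t$.

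Then $e_{\pi_e}=e$, by induction along the recursion (1). If $e\models a_\psi$, every member of $H$ agreeing with $e$ up to level $t(\psi)$ satisfies $a_\psi$, and hence $b_\psi$ by coherence. If $e\not\models a_\psi$, a witness supplies a timeline through $\pi_e(t(\psi))$ that falsifies $b_\psi$. By (2), $\varphi$ holds at the root on $\pi_{e_0}$.

**The algorithm.** Define a recursive test.

> $\mathrm{Check}(e,t)$ succeeds iff $e$ is coherent and every demand of $e$ of level $s\ge t$ has a witness $e'$ for which $\mathrm{Check}(e',s+1)$ succeeds.

Accept $\varphi$ iff $\mathrm{Check}(e,0)$ succeeds for some $e\models\varphi^*$. Assignments can be enumerated in polynomial space, and the recursion depth is at most $d+2$. So the algorithm uses polynomial space.

Every member of a closed set passes $\mathrm{Check}(\cdot,t)$ for every $t$, by downward induction on $t$.

Conversely, suppose $\mathrm{Check}(e,0)$ succeeds, and collect the assignments in a tree of successful calls. They are coherent. We show from the top down that all their demands have witnesses in the collection. This is clear for $e$. Suppose $\mathrm{Check}(f',s+1)$ was called for a demand of $f$ of level $s$. The demands of $f'$ above level $s$ are met by its own calls. Since $f$ and $f'$ agree up to level $s$, every other demand of $f'$ is also a demand of $f$, with the same witnesses. Hence the collection is closed, and the algorithm is correct. ∎

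## References

[1] F. Bacchus and F. Kabanza. Using temporal logics to express search control knowledge for planning. *Artificial Intelligence* 116 (2000), 123–191.

[2] J. Y. Halpern, R. van der Meyden and M. Y. Vardi. Complete axiomatizations for reasoning about knowledge and time. *SIAM Journal on Computing* 33 (2004), 674–703. arXiv:cs/0208033.

[3] F. Ju. Logic for conditional strong historical necessity in branching time and analyses of an argument for future determinism. arXiv:2405.15248, 2024.

[4] F. Ju, G. Grilletti and V. Goranko. A logic for temporal conditionals and a solution to the Sea Battle Puzzle. *Advances in Modal Logic* 12 (2018). arXiv:1711.02843.

[5] R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing* 6 (1977), 467–480.

[6] C. Lutz. Complexity and succinctness of public announcement logic. *Proceedings of AAMAS 2006*, 137–143.

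[7] J. Plaza. Logics of public communications (1989). Reprinted in *Synthese* 158 (2007), 165–179.

[8] M. Reynolds. An axiomatization of full computation tree logic. *Journal of Symbolic Logic* 66 (2001), 1011–1057.

[9] Y. Wang and Q. Cao. On axiomatizations of public announcement logic. *Synthese* 190 (2013), 103–134.
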